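\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\da}{\mathtt{DA}}
\newcommand{\ia}{\mathtt{IA}}

\title{School Choice with One Upheld Appeal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cerrone, Hermstr\"uwer and Ortega (2026) prove that, when rejected
students can appeal priority violations, Immediate Acceptance has a Nash
equilibrium that weakly Pareto-dominates truthful Deferred Acceptance (DA).
They add that the improvement is strict if DA is inefficient. Their proof
builds and analyzes a third mechanism. This note proves both statements
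directly. For the first, every student ranks her DA school at the top. For the
second, two students change their reports: one takes the other's seat, and the
other wins it back on appeal.

\medskip
\noindent\textsc{Keywords:} school choice, appeals, Immediate Acceptance.\\
\textsc{JEL codes:} C78, D47.
\end{abstract}

\section{Introduction}

In many school systems, a family that is refused a place can take its case to
a panel, which may order the school to admit the child above its quota.
\citet{cho2026}, henceforth CHO, add this stage to the standard school choice
model. Their main theorem (Theorem~1) concerns Immediate Acceptance (IA)
followed by a panel that corrects priority violations. It states that this
game has a Nash equilibrium in which every student does at least as well as
under truthful Deferred Acceptance (DA). The paragraph that introduces the
theorem claims more: some student does strictly better whenever DA is
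Pareto-inefficient.

How much is needed to prove this? CHO define a new mechanism, Modified IA, and
show by a minimal-counterexample argument that it weakly dominates DA. They
then sort the students into three classes, and check case by case that a
suitable report profile reproduces the new mechanism's outcome.

This note starts from the DA matching instead, so that there is no auxiliary
mechanism and Pareto dominance holds by construction. The theorem as CHO state
it takes a few lines: the equilibrium of \citet{ergin2006} in which everyone
ranks her DA school first survives the introduction of appeals.

That equilibrium only ties with DA, and the economic interest of the result
lies in the strict improvement. I obtain it by changing two reports. Among the
schools that reject someone under DA, take the one whose final class is
completed last. Its best rejected applicant now ranks it first, while the last
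student to join the class reports truthfully. The former gets the seat, and
the latter regains admission on appeal. The school is chosen so that nobody
wants the one seat that is left empty.

Section~\ref{sec:lit} credits earlier work, Section~\ref{sec:model} contains
the model and the proof, and Section~\ref{sec:conclusion} sums up.

\section{Related Literature}
\label{sec:lit}

The proof invokes no outside result, but it borrows ideas from three lines of
work.

\paragraph{Appeals.}
The model and the theorem are due to CHO, and theirs is the only earlier proof
I know. Two of their ideas are kept here. A student can give up her
first-stage seat and recover it on appeal, and a school filled in the first
round by higher-priority students is out of reach in both stages. The second
idea is Lemma~\ref{lem:closed} below.

\paragraph{Equilibria of Immediate Acceptance.}
\citet{ergin2006} show that the equilibrium outcomes of IA without appeals are
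the stable matchings. They support a stable matching by having each student
rank her assigned school first, and part~(a) below is their argument with
appeals added. \citet{sirguiado2026} use a variant with one truthful student
to study credibility, in a model without appeals.

\paragraph{Improving on Deferred Acceptance.}
Looking at the last relevant application in a run of DA is a classical device,
familiar from the blocking lemma of \citet{gale1985}. The distinction between
schools that reject someone and schools that do not is central to
\citet{tang2014} and \citet{kesten2019}. Offering a seat to the
highest-priority student who wants it is the basic move in the stable
improvement cycles of \citet{erdil2008}. \citet{chen2023} and
\citet{afacan2024} study how a planner should add seats. Here the extra seat
has to arise from equilibrium play.

\section{Model}
\label{sec:model}

The model is that of CHO with strict priorities. A school choice problem
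consists of:
\begin{itemize}
\item a finite set $I$ of students;
\item a finite set $S$ of schools with quotas $q_s\geq 1$, including a null
school $s_\emptyset$ of infinite quota, which stands for remaining unassigned;
\item for each student $i$, a strict preference $\succ_i$ on $S$, with weak
version $\succsim_i$;
\item for each school $s$, a strict priority order $\rhd_s$ on $I$. If
$h\rhd_s i$, then $h$ \emph{outranks} $i$ at $s$.
\end{itemize}

A matching $\mu$ gives each student $i$ a school $\mu_i$, and is
\emph{feasible} if it respects all quotas. Write $\nu\succsim\mu$ if
$\nu_i\succsim_i\mu_i$ for all $i$. If one of these comparisons is also
strict, $\nu$ \emph{Pareto-dominates} $\mu$. A feasible matching is
\emph{Pareto-inefficient} if another feasible matching Pareto-dominates it.

Each student reports a ranking of the schools, any omitted schools being
placed below $s_\emptyset$. Both IA and DA run in rounds. In each round, every
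student without a place applies to the next school in her report. Under IA, a
school gives its remaining seats to that round's applicants in priority order,
and these admissions are final. Under DA, a school $s$ pools the new
applicants with the students it already holds, holds the best $q_s$ of them
(all, if there are fewer), and rejects the others. Each algorithm stops when
every student has a place, possibly at $s_\emptyset$.

\paragraph{The appeal stage.}
After IA has run, each student appeals to every school that she both reported
above her assignment and truly prefers to it. The strict rule $r_1$ upholds
the appeal of $i$ to $s$ exactly when $i$ outranks some student whom IA
assigned to $s$. A student with upheld appeals moves to her favorite school
among them. Nobody is displaced, so quotas may be exceeded. The final matching
at the report profile $\sigma$ is $(\ia\circ r_1)(\sigma)$. The profile is a
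\emph{Nash equilibrium} if no student can get a final school she truly prefers
by changing only her own report.

\subsection{Two Observations}

From now on, $\mu=\da(\succ)$ is the outcome of DA under truthful reports. The
first observation is its stability \citep{gale1962}:
\begin{equation}
\label{eq:stable}
\text{if $t\succ_i\mu_i$, then $\mu$ assigns $q_t$ students to $t$, and all of
them outrank $i$ at $t$.}
\end{equation}
Indeed, $t\succ_i\mu_i$ holds exactly when $t$ rejects $i$ during DA. At that
point $t$ holds $q_t$ students who outrank $i$, and afterwards it only
exchanges students for better ones.

The second observation handles all deviations at once.

\begin{definition}
School $t$ is \emph{closed} to student $i$ at a report profile if at least
$q_t$ students who outrank $i$ at $t$ rank $t$ first.
\end{definition}

\begin{lemma}
\label{lem:closed}
If $t$ is closed to $i$, then, holding the other reports fixed, no report
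gives $i$ school $t$, either in the first stage or on appeal.
\end{lemma}

\begin{proof}
Whatever $i$ reports, IA fills $t$ in round~1 with students who outrank her.
These admissions are final, so she is not admitted, and she outranks nobody
who is.
\end{proof}

\subsection{One Upheld Appeal Is Enough}

Part~(a) of the following theorem is Theorem~1 of CHO. Part~(b) is the
strict improvement that they announce alongside it.

\begin{theorem}
\label{thm:main}
Consider any school choice problem with strict priorities.
\begin{enumerate}
\item[\rm(a)] The game $\ia\circ r_1$ has a Nash equilibrium $\sigma^*$ with
$(\ia\circ r_1)(\sigma^*)\succsim\da(\succ)$. If the two matchings differ,
some student strictly prefers the equilibrium outcome.
\item[\rm(b)] If $\da(\succ)$ is Pareto-inefficient, then $\sigma^*$ can be
chosen so that its outcome Pareto-dominates $\da(\succ)$.
\end{enumerate}
\end{theorem}

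\begin{proof}[Proof of part (a)]
Let each student $i$ rank $\mu_i$ first. Since $\mu$ is feasible, everyone is
admitted in round~1 and nobody has a rejection to appeal, so the outcome is
$\mu$. By \eqref{eq:stable}, every school that $i$ prefers to $\mu_i$ is
closed to her. By Lemma~\ref{lem:closed}, the profile is a Nash equilibrium.
The second sentence of (a) holds for any matching that weakly dominates $\mu$,
because preferences are strict.
\end{proof}

\begin{proof}[Proof of part (b)]
The plan is to hand the first-stage seat of one student $j$ to another student
$k$, and to let $j$ appeal.

\medskip\noindent\textbf{Choosing the two students.}
Call a school \emph{overdemanded} if some student prefers it to her school
under $\mu$. By \eqref{eq:stable}, such a school is full. A feasible matching
that Pareto-dominates $\mu$ moves someone into an overdemanded school, so it
must also move one of that school's students out, to a school she prefers.
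Hence
\begin{equation}
\label{eq:condition}
\text{$\mu$ assigns some student to an overdemanded school that is not her
first choice.}
\end{equation}

Let $\rho_i$ be the round of DA in which $i$ applies to $\mu_i$. Among the
students whom $\mu$ assigns to overdemanded schools, choose $j$ with $\rho_j$
largest, and put $s=\mu_j$. By \eqref{eq:condition}, $\rho_j>1$, so $s$ is not
$j$'s first choice. Let $k$ be the student of highest priority at $s$ among
those whom $s$ rejects during DA. Then $s\succ_k\mu_k$, and $j\rhd_s k$ by
\eqref{eq:stable}.

In the round in which $s$ rejects $k$, it holds $q_s$ students who outrank
her. By the choice of $k$, it never rejects any of them. They are therefore
its final class, which includes $j$. Student $k$ applies to $\mu_k$ in a later
round, so $\rho_k>\rho_j$. By the choice of $j$, \emph{the school $\mu_k$ is
not overdemanded}.

\medskip\noindent\textbf{The reports.}
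Let $\nu$ be the matching obtained from $\mu$ by moving $k$ to $s$. It
Pareto-dominates $\mu$. Define $\sigma^*$ as follows:
\[
\text{$j$ reports truthfully, and every other student $i$ ranks $\nu_i$ first.}
\]

\noindent\textbf{No student can do better than $\nu$.}
Suppose $t\succ_i\nu_i$. Then $t\succ_i\mu_i$, so by \eqref{eq:stable} the
$q_t$ students whom $\mu$ assigns to $t$ outrank $i$. They do not include $k$,
because $t$ is overdemanded. If $t\neq s$, they do not include $j$ either, so
they all rank $t$ first. If $t=s$, replace $j$ in this group by $k$, who ranks
$s$ first. She also outranks $i$, because $s$ rejects $i$ during DA and
$i\neq k$ (as $\nu_k=s$). In both cases $t$ is closed to $i$, and
Lemma~\ref{lem:closed} applies.

\medskip\noindent\textbf{The outcome is $\nu$.}
Student $j$ prefers her first choice to $s=\nu_j$, so it is closed to her and
she takes no seat in round~1. The other first-round applications respect the
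quotas, since $k$ simply replaces $j$ at $s$. Thus every $i\neq j$ is admitted
to $\nu_i$ in round~1 and has nothing to appeal. Now $s$ is full and every
school that $j$ prefers to $s$ is closed to her, so IA assigns her a school
worse than $s$. Having reported truthfully, she appeals to $s$, and she wins
because $j\rhd_s k$. The outcome is therefore $\nu$. By the previous step,
$\sigma^*$ is a Nash equilibrium.
\end{proof}

Neither equilibrium needs truncated lists.\footnote{Nor does anyone have to
rank $s_\emptyset$ first. A student told to do so can report truthfully
instead. Every school she prefers to $s_\emptyset$ is closed to her, so she
takes nobody's seat, and she plays no part in closing a school to others.} The
standard example of DA's inefficiency \citep{roth1982,abdulkadiroglu2003}
shows the construction at work.

\begin{example}
Three students compete for three schools with one seat each.
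\[
\begin{array}{ccc|ccc}
\succ_{i_1}&\succ_{i_2}&\succ_{i_3}&\rhd_{s_1}&\rhd_{s_2}&\rhd_{s_3}\\
\hline
s_2&s_1&s_1&i_1&i_2&i_2\\
s_1&s_2&s_2&i_3&i_1&i_1\\
s_3&s_3&s_3&i_2&i_3&i_3
\end{array}
\]
Under DA, students $i_1,i_2,i_3$ reach their final schools $s_1,s_2,s_3$ in
rounds $3,2,5$, respectively. The overdemanded schools are $s_1$ and $s_2$, so
$j=i_1$, $s=s_1$ and $k=i_3$. At $\sigma^*$, round~1 of IA admits $i_2$ to
$s_2$ and $i_3$ to $s_1$. Student $i_1$ falls to $s_3$ and then wins her
appeal to $s_1$. Relative to DA, student $i_3$ rises from her third choice to
her first, and nobody loses.
\end{example}

\subsection{Discussion}

The two remarks below are not needed for Theorem~\ref{thm:main}.

\paragraph{Comparison with Modified IA.}
The proof of part~(b) uses inefficiency only through \eqref{eq:condition}. It
therefore gives a strict improvement in every problem in which CHO's
equilibrium gives one. To see this, recall that their equilibrium outcome is
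that of Modified IA, which runs IA on the true preferences but admits an
applicant above the quota if she outranks the holder of a regular seat.
Suppose \eqref{eq:condition} fails, and let $t$ be overdemanded. Its $q_t$
students under $\mu$ all apply to it in round~1. By \eqref{eq:stable}, they
outrank everyone who prefers $t$ to her DA school, which includes all other
first-round applicants. They thus take the regular seats, and no such student
is ever admitted. Hence nobody gains over DA. When \eqref{eq:condition} holds,
the two equilibria can differ: CHO's may benefit several students, while the
one above benefits exactly one.

\paragraph{The extra seat is necessary.}
The equilibrium in part~(b) exceeds one quota by one seat, and no equilibrium
can improve on DA with less. Let $\nu$ be a feasible equilibrium outcome, and
suppose $t\succ_i\nu_i$. Then $t$ is closed to $i$, or else she could get it
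by ranking it first. The $q_t$ students admitted to $t$ in round~1 outrank $i$
and have nothing to appeal, and by feasibility nobody joins them. So $\nu$ is
stable, in the sense that \eqref{eq:stable} holds with $\nu$ in place of
$\mu$. Every student weakly prefers $\da(\succ)$ to any stable matching
\citep[Theorem~2]{gale1962}, so $\da(\succ)\succsim\nu$.

\section{Conclusion}
\label{sec:conclusion}

The stability of DA is all that is needed for IA with strict appeals to match
it in equilibrium. When DA is inefficient, two changed reports and one upheld
appeal turn that tie into a Pareto improvement. As in CHO, these are existence
results, and other equilibria of the game may be worse than DA.

\end{document}
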